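\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{constr}{Construction}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Pseudoconvex complex manifolds with disconnected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold whose boundary is pseudoconvex and not Levi-flat has connected boundary. We show that this fails without the K\"ahler hypothesis, by constructing compact complex manifolds with pseudoconvex boundary of three kinds: (1) In every dimension $n\geq 3$, with two boundary components of Levi rank $n-2$. Both the dimension and the rank are optimal. (2) With any number $m\geq 3$ of boundary components and nowhere vanishing Levi form. (3) With any number $m\geq 3$ of boundary components, none of them Levi-flat, and fundamental group $\Z$. The first examples carry balanced and locally conformally K\"ahler metrics. All of them are quotients, or resolutions of quotients, of tubes over convex sets by groups defined over number fields.
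\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 2$ with smooth boundary. Positivity of the Levi form tends to make $\del M$ connected, and there are two classical results to this effect.

The first is due to Kohn and Rossi \cite{KR65}. If the Levi form has a positive eigenvalue at every point and $M$ carries a non-constant holomorphic function, then $\del M$ is connected. In particular, a strictly pseudoconvex boundary is connected. The second concerns K\"ahler manifolds and rests on an argument of Grauert and Riemenschneider \cite{GR70}. If $M$ is K\"ahler and $\del M$ is pseudoconvex with $m\geq 2$ components, then
\begin{equation}\label{eqn: Kahler}
\del M\text{ is Levi-flat}\qquad\text{and}\qquad b_1(M)\geq m-1,
\end{equation}
see Weber \cite{Web11}. For related theorems on ends of K\"ahler manifolds, on Hartogs extension and on $q$-complete domains, see \cite{NR95, Ohs12, And24}.

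Each of the two results needs a global object, a function or a metric, in addition to the condition on the Levi form. One may ask whether the Levi form alone suffices: \emph{is a pseudoconvex boundary which is not Levi-flat always connected?} This is true for surfaces, see Proposition \ref{prop: astheno}. The obvious manifolds with disconnected boundary do not decide the question. The product of an annulus with a closed manifold has Levi-flat boundary, and the boundary of
\[
\{|z_2|^2+|z_3|^2\leq |z_0|^2+|z_1|^2\leq 2(|z_2|^2+|z_3|^2)\}\subseteq\CP^3
\]
has indefinite Levi form. To our knowledge, the question has been open for every $n\geq 3$. We show that the answer is negative.

\begin{constr}\label{constr: two}
For all $n\geq 3$ and $1\leq q\leq n-2$, there is a compact connected complex $n$-fold $M$ whose boundary is pseudoconvex, has constant Levi rank $q$, and has two components. It is contained in a closed complex $n$-fold and has a real-analytic plurisubharmonic defining function.
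\end{constr}

Together with the product example and the theorem of Kohn and Rossi, this settles the case of constant rank. In dimension $n\geq 2$, a disconnected pseudoconvex boundary of constant Levi rank $q$ exists if and only if $q\leq n-2$. The number of components is not bounded either.

\begin{constr}\label{constr: many}
For all $n\geq 6$ and $m\geq 3$, there is a compact connected complex $n$-fold whose boundary is real-analytic and pseudoconvex, has constant Levi rank one, and has $m$ components.
\end{constr}

These manifolds still satisfy the inequality in \eqref{eqn: Kahler}. If the Levi form is allowed to vanish on part of the boundary, that inequality fails as well, by an arbitrarily large margin.

\begin{constr}\label{constr: pi1}
For all $n\geq 6$ and $m\geq 3$, there is a compact connected complex $n$-fold $M$ with $\pi_1(M)\cong\Z$ whose boundary is smooth and pseudoconvex and has $m$ components, none of which is Levi-flat.
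\end{constr}

All three constructions start from the fact that a convex set can have disconnected boundary once a closed subset has been removed. An example is the region $y\geq x^2$ without its vertex. We take the tube over such a set and divide by a group of affine transformations. To make the action discrete we add extra complex directions, as in the manifolds of Inoue \cite{Ino74} and Oeljeklaus and Toma \cite{OT05}. In Construction \ref{constr: pi1} the group has fixed points. These remove most of the fundamental group, a technique used for closed manifolds in \cite{Gua95, FM08, KS23}. The following theorem translates the convex geometry into complex geometry.

Let $E$ be a real and $F$ a complex vector space, both of finite dimension. Let $\Lambda\subseteq E\oplus F$ be a lattice whose projection to $E$ is dense, and let $\Delta\subseteq GL(E)\times GL_\C(F)$ be a subgroup preserving $\Lambda$. The group $\Gamma:=\Lambda\rtimes\Delta$ acts on $E_\C\oplus F$ by complex affine maps, and the map
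\[
\mu:E_\C\oplus F\longrightarrow E,\qquad \mu(w,z)=\im w,
\]
is equivariant for the projection $\Gamma\to\Delta$.

\begin{thmintro}\label{thm: main}
Let $U\subseteq E$ be an open set on which $\Delta$ acts properly discontinuously, with stabilizers of order at most two. Let $C\subseteq U$ be a $\Delta$-invariant convex set which is closed in $U$ and is a full-dimensional submanifold with smooth boundary $\del C\subseteq U$. Assume that $C/\Delta$ is compact and that
\begin{itemize}
\item[$(*)$] near each of its points fixed by an element $\delta\neq 1$ of $\Delta$, the hypersurface $\del C$ is a level set of a $\delta$-invariant linear form.
\end{itemize}
Then $\mu^{-1}(C)/\Gamma$ has a resolution $M$, which is a compact connected complex manifold with smooth pseudoconvex boundary, such that:
\begin{enumerate}
\item The components of $\del M$ correspond to the $\Delta$-orbits of components of $\del C$.
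\item Over a point $y\in\del C$, the rank of the Levi form of $\del M$ equals the rank of the second fundamental form of $\del C$ at $y$.
\item $\pi_1(M)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements with a fixed point over the interior of $C$.
\item Every holomorphic function on the interior of $M$ is constant.
\end{enumerate}
If $\Delta$ acts freely on $U$, then $M=\mu^{-1}(C)/\Gamma$.
\end{thmintro}

There is a parallel in symplectic geometry. Compact symplectic manifolds with disconnected convex boundary were found by McDuff \cite{McD91} and Geiges \cite{Gei95}, and in all dimensions by Massot, Niederkr\"uger and Wendl \cite{MNW13}, who also use units of number fields.

One may also ask which weakenings of the K\"ahler condition still force a disconnected pseudoconvex boundary to be Levi-flat. In Appendix \ref{app: metrics} we check that astheno-K\"ahler metrics do, and we show that two other standard classes do not.

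\begin{constr}\label{constr: metrics}
For $q=n-2$, the manifold in Construction \ref{constr: two} carries a balanced metric and a locally conformally K\"ahler metric.
\end{constr}

We do not decide whether a disconnected pseudoconvex boundary can contain a strictly pseudoconvex point, or whether it can bound a simply connected manifold. Nor do we know if the dimension six in Constructions \ref{constr: many} and \ref{constr: pi1} can be lowered.

\section{Preliminaries}

\subsection{The Levi form of a tube}
By a compact complex manifold with boundary we mean the closure of a relatively compact, smoothly bounded domain in a complex manifold. If it is locally given by $\rho\leq 0$, with $d\rho\neq 0$ on the boundary, the Levi form is the restriction of the complex Hessian of $\rho$ to $\ker\del\rho\subseteq T^{1,0}$. The boundary is \emph{pseudoconvex} if this form is positive semidefinite and \emph{Levi-flat} if it vanishes identically.

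\begin{lem}\label{lem: tube}
Let $C\subseteq E$ be convex, with smooth boundary near $y\in\del C$. At the points of $\mu^{-1}(y)$, the Levi form of $\mu^{-1}(C)$ is positive semidefinite, and its rank is that of the second fundamental form of $\del C$ at $y$.
\end{lem}

\begin{proof}
Let $\rho$ be a local defining function of $C$. The kernel of $\del(\rho\circ\mu)$ is $(T_y\del C)_\C\oplus F$. On a vector $(\xi,\xi')\in E_\C\oplus F$, the complex Hessian of $\rho\circ\mu$ takes the value $\frac14\Hess_y\rho(\xi,\bar\xi)$. The restriction of $\Hess_y\rho$ to $T_y\del C$ is the second fundamental form up to a nonzero factor, and it is positive semidefinite because $C$ is convex.
\end{proof}

\subsection{Quotients with stabilizers of order two}
We use the following theorem of Armstrong \cite{Arm68}. If a group acts properly discontinuously on a simply connected manifold, the fundamental group of the orbit space is the quotient of the group by the subgroup generated by all elements with a fixed point. The first part of the next lemma is standard, see \cite[Lemma 3.2]{KS23}.

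\begin{lem}\label{lem: involutions}
Let $\Gamma$ act faithfully, holomorphically and properly discontinuously on a connected complex manifold $N$, with stabilizers of order at most two. Then the points with nontrivial stabilizer form a closed submanifold $Z$, and $(Bl_ZN)/\Gamma$ is a complex manifold. If $N$ is simply connected, then $\pi_1((Bl_ZN)/\Gamma)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements with a fixed point in $N$.
\end{lem}

\begin{proof}
A point of $Z$ has a neighbourhood which is preserved by its stabilizer and is disjoint from all its other translates. We may choose coordinates $(p,p')\in\C^a\times\C^b$ there in which the stabilizer acts by $(p,p')\mapsto(p,-p')$. Then $Z=\{p'=0\}$. In a standard chart $(p,p_1',p_2'/p_1',\dots,p_b'/p_1')$ of the blow-up, only the coordinate $p_1'$ changes sign. So the quotient is smooth, with coordinates
\begin{equation}\label{eqn: chart}
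\big(p,\ (p_1')^2,\ p_2'/p_1',\dots,p_b'/p_1'\big).
\end{equation}
Blowing up a submanifold does not change the fundamental group. An element has a fixed point in $Bl_ZN$ if and only if it has one in $N$. The last claim therefore follows from Armstrong's theorem applied to $Bl_ZN$.
\end{proof}

\subsection{Number fields}
For each $s\geq 1$ there is a number field $K$ of degree $s+2$ with real embeddings $\sigma_1,\dots,\sigma_s$ and one pair $\tau,\bar\tau$ of non-real embeddings, see \cite{OT05}. The map $(\sigma_1,\dots,\sigma_s,\tau)$ embeds $\Oh_K$ as a lattice in $\R^s\oplus\C$. Let $\Oh_K^+$ be the group of units which are positive under all $\sigma_j$. We recall two facts that are also used in \cite{OT05}.

\begin{lem}\label{lem: fields}\
\begin{enumerate}
\item The projection of $\Oh_K$ to $\R^s$ is dense.
\item The map $\operatorname{Log}(u):=(\log\sigma_1(u),\dots,\log\sigma_s(u))$ is an isomorphism from $\Oh_K^+$ onto a lattice in $\R^s$.
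\end{enumerate}
\end{lem}

\begin{proof}
If the projection is not dense, some nonzero linear form on $\R^s$ takes integer values on it. Every linear form on $\R^s\oplus\C=K\otimes_\Q\R$ which is integral on $\Oh_K$ is given by $v\mapsto\operatorname{Tr}(bv)$ for some $b\in K$. Such a form vanishes on the summand $\C$ only if $\tau(b)=0$, that is, only if $b=0$. This proves (1).

By Dirichlet's theorem, $(\operatorname{Log},2\log|\tau|)$ maps $\Oh_K^+$ onto a lattice in the hyperplane of $\R^{s+1}$ where the coordinates sum to zero. This hyperplane projects isomorphically onto $\R^s$. Finally, $\operatorname{Log}$ is injective because $\sigma_1$ is.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may replace $U$ by its component containing $C$. Put $N:=\mu^{-1}(U)$. Then $N/\Lambda\cong T\times U$, where $T=(E\oplus F)/\Lambda$ is a compact torus and $\mu$ is the second projection. Hence $\Gamma$ acts properly discontinuously on $N$ and cocompactly on $\mu^{-1}(C)$. Since $\Lambda$ acts freely, the stabilizer in $\Gamma$ of a point $P\in N$ injects into the stabilizer in $\Delta$ of $\mu(P)$. So Lemma \ref{lem: involutions} applies, and $Y:=(Bl_ZN)/\Gamma$ is a complex manifold.

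The map $\mu$ induces a proper surjection $\bar\mu:Y\to U/\Delta$. Its fibres are connected, because this holds for both $Y\to N/\Gamma$ and $N/\Gamma\to U/\Delta$. We set
\[
M:=\bar\mu^{-1}(C/\Delta).
\]
This set is compact and connected. If $\Delta$ acts freely, then $Z$ is empty and $M=\mu^{-1}(C)/\Gamma$.

Away from the exceptional divisor, $M$ is locally isomorphic to $\mu^{-1}(C)$. There its boundary is smooth, and Lemma \ref{lem: tube} gives pseudoconvexity and (2). Now let $P\in Z$ lie over $\del C$, and let $\gamma=(\lambda,\delta)\neq 1$ fix $P$. By $(*)$, the set $C$ is given near $\mu(P)$ by $\ell\leq c$, where $\ell\neq 0$ is a $\delta$-invariant linear form. Regard $\ell$ as a complex linear function on $E_\C\oplus F$. The difference $\ell\circ\gamma-\ell$ is constant and vanishes at $P$, so $\ell$ is $\gamma$-invariant. We may therefore take $\ell-\ell(P)$ as the coordinate $p_1$ in the proof of Lemma \ref{lem: involutions}. In each chart \eqref{eqn: chart} we then have $M=\{\im p_1\leq 0\}$. So the boundary is smooth and Levi-flat near the exceptional divisor. The second fundamental form of $\del C$ vanishes near $\mu(P)$, so (2) holds there too.

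The map $\del M\to\del C/\Delta$ is a surjection of compact Hausdorff spaces with connected fibres. It induces a bijection on components, which proves (1).

Let $C^\circ$ be the interior of $C$. The manifold $M$ is homotopy equivalent to its interior, and $\mu^{-1}(C^\circ)$ is convex. So (3) follows from Lemma \ref{lem: involutions} applied to $\mu^{-1}(C^\circ)$.

Finally, a holomorphic function on the interior of $M$ gives a $\Gamma$-invariant holomorphic function $g(w,z)$ on $\mu^{-1}(C^\circ)$. It is bounded on each fibre of $\mu$, since $T$ is compact. By Liouville's theorem it does not depend on $z$. As a function of $w$, it is then invariant under the projection of $\Lambda$ to $E$, and by density under all of $E$. A holomorphic function with this property is constant. This proves (4).
\end{proof}

\begin{rem}
Condition $(*)$ is imposed because a smooth invariant function need not be smooth on the resolution. For instance, $|p_1'|^2$ is not smooth in the chart \eqref{eqn: chart}.
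\end{rem}

\section{Applications of Theorem \ref{thm: main}}

Taking the product with a complex projective space preserves all the properties stated in Constructions \ref{constr: two}--\ref{constr: pi1}. It therefore suffices to treat $n=q+2$ in the first construction and $n=6$ in the other two.

\subsection{Construction \ref{constr: two}}\label{sec: two}
Choose a field $K$ as in Lemma \ref{lem: fields} with $s=q+1$. Put $E=\R^{q+1}$, $F=\C$ and $\Lambda=\Oh_K$. We write $(w_1,\dots,w_q,\zeta,z)$ for the coordinates on $E_\C\oplus F$, and $y_j=\im w_j$, $x=\im\zeta$ for those on $E$.

The hyperplanes spanned by vectors of the lattice $\operatorname{Log}(\Oh_K^+)$ are dense among all hyperplanes in $\R^{q+1}$. So one of them has the form
\[
H=\{\xi_{q+1}=a_1\xi_1+\dots+a_q\xi_q\},\qquad a_j>0,\qquad |a|:=a_1+\dots+a_q<1.
\]
Let $\Delta:=\operatorname{Log}^{-1}(H)\cong\Z^q$, acting on $E\oplus F$ by multiplication. With $y^a:=y_1^{a_1}\cdots y_q^{a_q}$, define
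\[
U:=\R_{>0}^q\times\R,\qquad t:=x/y^a,\qquad C:=\{(y,x)\in U\mid -y^a\leq x\leq y^a\}.
\]
The functions $(\log y_1,\dots,\log y_q,t)$ identify $U$ with $\R^q\times\R$. In these coordinates $\Delta$ fixes $t$ and acts on $\R^q$ as a lattice of translations. So the action is free and properly discontinuous, and $C/\Delta\cong(S^1)^q\times[-1,1]$.

\begin{lem}\label{lem: convex}
The Hessian of $y^a$ on $\R^q_{>0}$ is negative definite. If $k$ is an even positive integer with $1/k+|a|<1$, then the Hessian of $t^k$ is positive semidefinite on $U$, and positive definite where $x\neq 0$.
\end{lem}

\begin{proof}
Put $\eta_j=dy_j/y_j$, $A=\sum a_j\eta_j$ and $S=\sum a_j\eta_j^2$. The Cauchy--Schwarz inequality gives $A^2\leq|a|S$, so
\[
\Hess(y^a)=y^a(A^2-S)\leq-(1-|a|)\,y^aS.
\]
Where $x\neq 0$, put $\eta_0=dt/t$, so that $dx/x=\eta_0+A$. The same inequality gives $(\eta_0+A)^2\leq(1/k+|a|)(k\eta_0^2+S)$. Hence
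\[
\Hess(t^k)=kt^k\big(k\eta_0^2-(\eta_0+A)^2+S\big)\geq kt^k\big(1-\tfrac1k-|a|\big)(k\eta_0^2+S),
\]
which is positive definite. Semidefiniteness along $x=0$ follows by continuity.
\end{proof}

Thus $C$ is convex. Its boundary consists of the two $\Delta$-invariant graphs $x=\pm y^a$, whose second fundamental forms have rank $q$. By Theorem \ref{thm: main}, the manifold $M=\mu^{-1}(C)/\Gamma$ has dimension $q+2$, and its boundary is pseudoconvex of Levi rank $q$ with two components. By Lemma \ref{lem: convex}, the function $t^k-1$ is a real-analytic plurisubharmonic defining function.

It remains to embed $M$ in a closed manifold. Consider
\[
U':=\{y_1,\dots,y_{q-1}>0,\ (y_q,x)\neq(0,0)\}\supseteq U.
\]
The group $H$ acts on $U'$ by the diagonal matrices $e^\xi$. The coordinates $\xi_1,\dots,\xi_{q-1}$ are uniquely determined by the requirement to move $y_1,\dots,y_{q-1}$ to $1$. The remaining coordinate acts by $(y_q,x)\mapsto(e^{\xi_q}y_q,e^{a_q\xi_q}x)$. Since $a_q>0$, each orbit of this flow in $\R^2\setminus\{0\}$ crosses the unit circle exactly once, and transversally. So $U'\cong H\times S^1$ equivariantly, and $\Delta$ acts freely, properly discontinuously and cocompactly on $U'$. Hence $\mu^{-1}(U')/\Gamma$ is a closed complex manifold containing $M$. This completes Construction \ref{constr: two}.

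\begin{rem}
The set $\{0\leq x\leq y^a\}$ is also convex. It gives a manifold with one Levi-flat boundary component and one of Levi rank $n-2$.
\end{rem}

\begin{rem}
The open manifold $Y=\mu^{-1}(U)/\Gamma$ has two ends. It is weakly $1$-complete, with the plurisubharmonic exhaustion $t^k$, whose complex Hessian has rank $n-1$ outside a compact set. Nevertheless $H^{n-1}(Y,K_Y)\neq 0$. Indeed, the units in $\Delta$ have norm one, so the $\delbar$-closed form
\[
\frac{1}{y_1\cdots y_q}\,dw_1\wedge d\bar w_1\wedge\dots\wedge dw_q\wedge d\bar w_q\wedge d\zeta\wedge dz\wedge d\bar z
\]
descends to $Y$. It pairs nontrivially with the compactly supported $\delbar$-closed form $\delbar(\chi\circ t)$, where $\chi$ is a smooth monotone function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.
\end{rem}

\subsection{Construction \ref{constr: many}}\label{sec: many}

\subsubsection{A reflection group}
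On $E=\R^3$ consider the Lorentzian form
\[
B(v,v')=v_1v_1'-\tfrac12(v_0v_2'+v_2v_0')
\]
and the convex cone $U=\{B(v,v)<0,\ v_0>0\}$. The map $\xi\mapsto\R_{>0}\cdot(1,\re\xi,|\xi|^2)$ identifies the upper half-plane $\HH^2$ with the set of rays in $U$. Fix $m\geq 3$, and for $j=1,\dots,m$ put
\[
\alpha_j:=(1,\,3j,\,9j^2-1),\qquad R_j(v):=v-2B(v,\alpha_j)\alpha_j.
\]
One computes
\[
2B(\alpha_j,\alpha_k)=2-9(j-k)^2,\qquad 2B\big((1,\re\xi,|\xi|^2),\alpha_j\big)=1-|\xi-3j|^2.
\]
By the first identity, $R_j$ is a $B$-orthogonal reflection which preserves $L:=\sum_k\Z\alpha_k\subseteq\Z^3$. Any three of the $\alpha_k$ are linearly independent, so $L$ is a lattice in $E$. By the second identity, $R_j$ acts on $\HH^2$ as the reflection in the semicircle with centre $3j$ and radius one. Let $W$ be the group generated by $R_1,\dots,R_m$.

We recall the standard geometry of such a group, see e.g.\ \cite{Bea83}. The $m$ closed half-discs are disjoint. So $W$ is discrete, their common exterior is a fundamental domain, and every nontrivial stabilizer in $\HH^2$ is generated by a single reflection. The fundamental domain meets the circle at infinity in $m$ arcs. The $j$-th arc joins the mirrors of $R_j$ and $R_{j+1}$, with indices modulo $m$. The common perpendicular of these two mirrors bounds an open half-plane $H_j$ facing that arc. Removing $H_1,\dots,H_m$ from the fundamental domain leaves a compact right-angled $2m$-gon. Consequently:
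\begin{itemize}
\item[(a)] The $W$-translates of $H_1,\dots,H_m$ form a locally finite family of disjoint half-planes. Their complement, the convex core, is compact modulo $W$.
\item[(b)] This family consists of $m$ orbits, and the stabilizer of $H_j$ is the infinite dihedral group $\langle R_j,R_{j+1}\rangle$.
\end{itemize}

\subsubsection{Invariant convex cones}
Fix $j$. Let $\beta$ be the vector with $B(\beta,\beta)=1$ for which $H_j$ is given by $B(\cdot,\beta)>0$. Choose an orthogonal basis $e_0\in U$, $e_1$ of $\beta^\perp$ with $B(e_0,e_0)=-1$ and $B(e_1,e_1)=1$, such that $R_je_0=e_0$. Every $v\in U$ can be written uniquely as
\[
v=x\beta+r(\cosh\theta\,e_0+\sinh\theta\,e_1),\qquad r>|x|,\quad\theta\in\R.
\]
Here $x/r$ is the hyperbolic tangent of the signed distance from $\del H_j$. The reflections in $\langle R_j,R_{j+1}\rangle$ fix $x$ and $r$ and act by $\theta\mapsto 2kd_j-\theta$, $k\in\Z$, where $d_j>0$ is the distance between the two mirrors.

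Suppose that for each $j$ we are given a smooth function $f_j:\R\to(0,1)$ such that
\begin{equation}\label{eqn: f}
f_j\text{ is even and $d_j$-periodic},\qquad f_j''\leq f_j.
\end{equation}
Define
\[
A_j:=\{v\in U\mid x>rf_j(\theta)\},\qquad C:=U\setminus\bigcup_{j=1}^m\bigcup_{g\in W}gA_j.
\]

\begin{lem}\label{lem: cone}
The set $C$ is a $W$-invariant convex cone, closed in $U$, with smooth boundary. It contains the cone over the convex core in its interior, and $C/(W\times\R_{>0})$ is compact. The components of $\del C$ are the translates of the graphs $G_j=\{x=rf_j(\theta)\}$, and they form $m$ orbits under $W$. The second fundamental form of $G_j$ has rank one where $f_j''<f_j$ and vanishes elsewhere.
\end{lem}

\begin{proof}
The function $rf_j(\theta)$ is defined on the convex quadrant $U\cap\beta^\perp$. Its Hessian with respect to linear coordinates is
\[
r\,(f_j''-f_j)\,d\theta^2.
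\]
So it is concave, and $U\setminus A_j$ is convex. Hence $C$ is convex, as an intersection of convex sets. The formula also gives the last claim.

By \eqref{eqn: f}, the set $A_j$ is invariant under the stabilizer of $H_j$. Since $0<f_j<1$, its closure in $U$ is $A_j\cup G_j$, this closure lies in the cone over $H_j$, and $G_j$ is connected. So by (a) and (b), the distinct sets $gA_j$ form a locally finite family with disjoint closures in $U$, consisting of $m$ orbits. This gives the description of $\del C$ and the statement about the core. Finally, $\max f_j<1$, so the image of $C$ in $\HH^2$ lies within bounded distance of the core. It is therefore compact modulo $W$.
\end{proof}

\subsubsection{The quotient}\label{sec: quotient}
Let $K=\Q(\sqrt[3]{2})$, so that $s=1$, and let $u\in\Oh_K^+$ be a unit with $\sigma_1(u)>1$. Put
\[
F=\C^3,\qquad\Lambda:=L\otimes_\Z\Oh_K\subseteq(L\otimes\R)\oplus(L\otimes\C)=E\oplus F.
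\]
This is a lattice, and it projects densely to $E$ by Lemma \ref{lem: fields}. It is preserved by $W$, acting on $L$, and by $u$, acting on $\Oh_K$. The two actions commute. On $U\cong\HH^2\times\R_{>0}$, the group $W$ acts on the first factor and $u$ multiplies the second by $\sigma_1(u)$. So $W\times\langle u\rangle$ acts properly discontinuously on $U$, with stabilizers of order at most two, and cocompactly on $C$.

For Construction \ref{constr: many}, take $f_j\equiv\frac12$ and $\Delta=W^+\times\langle u\rangle$, where $W^+\subseteq W$ is the orientation-preserving subgroup. It contains no reflections, so $\Delta$ acts freely on $U$. The stabilizer of $G_j$ in $W$ does contain a reflection, so the components of $\del C$ still form $m$ orbits under $\Delta$. By Theorem \ref{thm: main} and Lemma \ref{lem: cone}, the sixfold $M=\mu^{-1}(C)/\Gamma$ has $m$ boundary components, all real-analytic and pseudoconvex of Levi rank one.

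\subsection{Construction \ref{constr: pi1}}
We keep $E$, $F$, $\Lambda$ and $U$ from Section \ref{sec: many}, but now take $\Delta=W\times\langle u\rangle$. To meet condition $(*)$ we flatten the boundary near the mirrors.

\begin{lem}\label{lem: flatten}
The functions $f_j$ can be chosen such that $(*)$ holds and $f_j''(d_j/2)<f_j(d_j/2)$.
\end{lem}

\begin{proof}
Write $d=d_j$ and let $h(\theta):=\cosh(\operatorname{dist}(\theta,d\Z))$. As a distribution, $h''-h$ is $-2\sinh(d/2)$ times the sum of the Dirac measures at the points of $d/2+d\Z$. Let $\chi\geq 0$ be a smooth even function supported in $(-d/4,d/4)$ with $\chi(0)>0$. Put $f_j:=h*\chi$, after scaling $\chi$ so that $f_j<1$. This function is positive, even and $d$-periodic, and
\[
f_j''(\theta)-f_j(\theta)=-2\sinh(d/2)\sum_{k\in\Z}\chi(\theta-d/2-kd).
\]
So \eqref{eqn: f} holds, with strict inequality at $d/2$.

It suffices to check $(*)$ on $G_j$. A nontrivial element of $\Delta$ fixing a point of $G_j$ is a reflection in $W$. By (a) it preserves $H_j$, so by (b) its mirror is $\{\theta=kd\}$ for some $k\in\Z$. Since $\chi$ is even, there is a constant $c$ with $f_j(\theta)=c\cosh(\theta-kd)$ for $|\theta-kd|<d/4$. In this region, $G_j$ is the zero set of
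\[
x-cr\cosh(\theta-kd)=B(v,\beta+ce),\qquad e:=\cosh(kd)\,e_0+\sinh(kd)\,e_1.
\]
The reflection fixes $\beta$ and $e$, so this linear form is invariant.
\end{proof}

With this choice, Theorem \ref{thm: main} yields a sixfold $M$ with smooth pseudoconvex boundary consisting of $m$ components. On the $j$-th component, the Levi form is nonzero over $\theta=d_j/2$. The following proposition completes the construction.

\begin{prop}
The fundamental group of $M$ is infinite cyclic.
\end{prop}

\begin{proof}
We show that $\Gamma_0$ is the kernel $\Lambda\rtimes W$ of the projection $\Gamma\to\langle u\rangle\cong\Z$. An element with a fixed point has finite order, so it lies in this kernel.

Conversely, fix $j$ and $b\in\Oh_K$. The mirror of $R_j$ meets the convex core, so $R_j$ fixes a point $y$ in the interior of $C$. Since $R_j\alpha_j=-\alpha_j$, the element $(\alpha_j\otimes b,R_j)\in\Gamma$ fixes the point
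\[
\big(\tfrac12\sigma_1(b)\alpha_j+iy,\ \tfrac12\tau(b)\alpha_j\big)\in\mu^{-1}(y).
\]
Taking $b=0$ shows that $W\subseteq\Gamma_0$. Hence $\Gamma_0$ also contains all translations $\alpha_j\otimes b$. These generate $\Lambda$, because the $\alpha_j$ generate $L$.
\end{proof}

\appendix

\section{Special Hermitian metrics}\label{app: metrics}

A Hermitian metric $\omega$ on an $n$-fold is \emph{astheno-K\"ahler} if $\del\delbar\omega^{n-2}=0$, and \emph{balanced} if $d\omega^{n-1}=0$. Metrics are understood to be smooth up to the boundary. The proof of the next proposition is the argument of Grauert and Riemenschneider \cite{GR70}. We combine it with the observation of Jost and Yau \cite{JY93} that integrations by parts of this kind only need the astheno-K\"ahler condition.

\begin{prop}\label{prop: astheno}
Let $M$ be a compact connected complex manifold of dimension $n\geq 2$ whose boundary is pseudoconvex and disconnected. If $M$ has an astheno-K\"ahler metric, then $\del M$ is Levi-flat. This applies in particular whenever $n=2$.
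\end{prop}

\begin{proof}
Write $d^c=i(\delbar-\del)$ and $\Theta=\omega^{n-2}$. The operator $g\mapsto(dd^cg\wedge\omega^{n-1})/\omega^n$ is elliptic and has no term of order zero. So there is a smooth function $g$ with $dd^cg\wedge\omega^{n-1}=0$ which equals $0$ on one boundary component and $1$ on all others. By the maximum principle and Hopf's lemma, $0<g<1$ in the interior and $dg\neq 0$ on $\del M$, see \cite{GT01}.

For bidegree reasons, $d^cg\wedge dd^cg\wedge d\Theta=-dg\wedge dd^cg\wedge d^c\Theta$. Since $dd^c\Theta=0$, it follows that
\[
dd^cg\wedge dd^cg\wedge\Theta=d\big(d^cg\wedge dd^cg\wedge\Theta+dg\wedge d^cg\wedge d^c\Theta\big).
\]
The pullback of $dg$ to $\del M$ is zero, so Stokes' theorem gives
\[
\int_Mdd^cg\wedge dd^cg\wedge\Theta=\int_{\del M}d^cg\wedge dd^cg\wedge\Theta.
\]
The left side is nonpositive, because $dd^cg$ is a primitive real $(1,1)$-form. Near each boundary component, $-g$ or $g-1$ is a defining function, and the integrand on the right does not change when $g$ is replaced by either of these. It is therefore the trace of the Levi form times a positive volume form of $\del M$. This trace is nonnegative, so it vanishes identically, and so does the Levi form.
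\end{proof}

We turn to Construction \ref{constr: metrics}, with the notation of Section \ref{sec: two}. The forms
\[
\vartheta_0:=d\zeta/y^a,\qquad\vartheta_j:=dw_j/y_j\quad(1\leq j\leq q)
\]
are $\Gamma$-invariant. Put $b_j:=1+a_j$ and $P:=y_1^{b_1}\cdots y_q^{b_q}$. A unit $u\in\Delta$ multiplies $P$ by $\sigma_1(u)\cdots\sigma_{q+1}(u)=|\tau(u)|^{-2}$. For $\varepsilon>0$, write
\[
h^\pm:=i\del\delbar\big(P^{\pm1}(1+\varepsilon t^2)\big)=\frac{P^{\pm1}}{4}\sum_{j,k=0}^qh^\pm_{jk}\,i\vartheta_j\wedge\bar\vartheta_k.
\]
The matrices $(h^\pm_{jk})$ are real and symmetric. Differentiating the monomials $P^{\pm1}$ and $P^{\pm1}t^2$ gives, for $j,k\geq 1$ and uniformly for $|t|\leq 1$,
\[
h^\pm_{00}=2\varepsilon,\qquad h^\pm_{0j}=O(\varepsilon),\qquad h^\pm_{jk}=b_jb_k\mp\delta_{jk}b_j+O(\varepsilon).
\]
The matrix $(b_jb_k+\delta_{jk}b_j)$ is positive definite, and $b_j^2-b_j>0$. So for small $\varepsilon$, the matrix $(h^-_{jk})$ is positive definite and
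\begin{equation}\label{eqn: minors}
h^+_{00}h^+_{jj}>(h^+_{0j})^2\qquad(1\leq j\leq q).
\end{equation}

The form $h^-+i\,dz\wedge d\bar z$ is thus K\"ahler on $\mu^{-1}(C)$. Its product with $P$ is $\Gamma$-invariant and defines a locally conformally K\"ahler metric on $M$.

For the balanced metric, let $\kappa:=\sum_{j=1}^qi\vartheta_j\wedge\bar\vartheta_j$, which is closed. Consider the $\Gamma$-invariant real $(n-1,n-1)$-form
\[
\Psi:=h^+\wedge\kappa^{q-1}\wedge i\,dz\wedge d\bar z+\kappa^q\wedge i\vartheta_0\wedge\bar\vartheta_0.
\]
The first summand is a product of closed forms. The second is the pullback of a form of top degree on an open subset of $E_\C$. So $d\Psi=0$. For a $(1,0)$-form $\varphi=c\,dz+\sum_{j=0}^qc_j\vartheta_j$, the form $\Psi\wedge i\varphi\wedge\bar\varphi$ is a combination of the two quantities
\[
|c|^2\qquad\text{and}\qquad\sum_{j=1}^q\Big(h^+_{00}|c_j|^2+h^+_{jj}|c_0|^2-2h^+_{0j}\re(c_0\bar c_j)\Big),
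\]
with positive volume forms as coefficients. By \eqref{eqn: minors}, it is positive for all $\varphi\neq 0$. Every real $(n-1,n-1)$-form with this property is the $(n-1)$-st power of a unique Hermitian metric \cite{Mic82}. That metric descends to $M$ and is balanced.

\end{document}
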